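\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\av}{\mathbb{E}}
\newcommand{\ov}{\overline}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\sm}{sm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Nonvanishing of twists by characters of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a fixed elliptic curve over $\Q$ has rank $O(q^{0.6972})$ over the cyclotomic field of prime conductor $q$, breaking the exponent $7/10$. We also show that in any fixed finite set of newforms, only $O(1/\epsilon)$ members can have vanishing central value when twisted by a primitive character of large conductor $q$, prime to the levels, and of order exceeding $q^{2/3+\epsilon}$.
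\end{abstract}

\maketitle

%==================================
\section{Introduction}
%==================================

An elliptic curve $E/\Q$ has finite rank over every number field, but little is known about how fast the rank can grow with the field. Over abelian fields this is a question about central $L$-values. By modularity \cite{bcdt}, the $L$-function of $E$ over such a field is a product of twists $L(s,f\otimes\chi)$ of a newform $f$ by Dirichlet characters. By a theorem of Kato \cite[Corollary 14.3]{kato}, the character $\chi$ contributes nothing to the Mordell--Weil rank unless $L(\half,f\otimes\chi)=0$. Quadratic twists vanish often. On the other hand, the heuristics of David, Fearnley and Kisilevsky \cite{dfk} and of Mazur and Rubin \cite{mr} suggest that vanishing is confined to characters of bounded order.

This paper is about what can be proved in that direction. By a newform we mean a normalized holomorphic cuspidal newform of even weight for some $\Gamma_0(N)$. We look for an exponent $\gamma$, as small as possible, such that
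\begin{align}\label{goal}
\operatorname{ord}(\chi)>q^{\gamma+\epsilon}\quad\Longrightarrow\quad L(\thalf,f\otimes\chi)\neq 0
\end{align}
for all primitive characters $\chi$ of large conductor $q$. If $q$ is prime, few characters have small order, and \eqref{goal} implies that the rank of $E$ over the cyclotomic field $\Q(\zeta_q)$ is $O(q^{\gamma+\epsilon})$.

The basic method is due to Rohrlich \cite{rohrlich}, who treated conductors composed of a fixed set of primes. By work of Shimura \cite{shimura}, vanishing passes from $\chi$ to its Galois conjugates, so it is enough to show that an average over the conjugates is not zero. Chinta \cite{chinta} was able to handle prime conductors by inserting a mollifier $\mathcal{M}(\chi)$. Writing $\av$ for the Galois average, he proved that
\begin{align}\label{asymp}
\av\big[L(\thalf,f\otimes\chi)\mathcal{M}(\chi)\big]\sim 1
\end{align}
when the order exceeds $q^{7/8+\epsilon}$. Dasgupta and Khan \cite{dk} lowered the exponent to $\frac{45}{52}$ by finding cancellation among the Kloosterman sums that arise from the root number. Shekhar, Singh and Singh \cite{sss} then reached $\frac{7}{10}$ by using the group structure of the kernel of $\chi$. For arbitrary conductors, Pa\c{s}ol and \c{T}urca\c{s} \cite{pt} proved \eqref{goal} with $\gamma=\frac34$. To our knowledge $\frac7{10}$ and $\frac34$ are the best exponents to date.

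Each of the last four papers establishes \eqref{asymp} with a power saving. We work in a range where we cannot prove any asymptotic formula. In the part of the approximate functional equation that the Kloosterman sum estimates do not reach, we discard the root number by the Cauchy--Schwarz inequality. The resulting error has the same order of magnitude as the main term, and the task is to build a mollifier for which it has the smaller constant. The same argument shows that distinct newforms can vanish only by imposing orthogonal conditions on one Gauss sum. It therefore gains strength when several forms are considered together.

For $g\ge1$, put
\begin{align*}
\gamma_g=\frac{3e^{2/g}-1}{4e^{2/g}-1},\qquad \gamma_g^*=\frac{7e^{2/g}-3}{10e^{2/g}-4}.
\end{align*}
Thus
\begin{align*}
\gamma_1=0.74124\ldots,\qquad \gamma_1^*=0.69713\ldots,\qquad \frac23<\gamma_g^*<\gamma_g<\frac23+\frac{2}{9g}.
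\end{align*}

\begin{theorem}\label{main}
Let $f_1,\dots,f_g$ be distinct newforms and let $\epsilon>0$. Let $q$ be coprime to their levels and large enough in terms of the forms and $\epsilon$, and let $\chi$ be a primitive character modulo $q$. Suppose that $\operatorname{ord}(\chi)>q^{\gamma_g+\epsilon}$, or that $q$ is prime and $\operatorname{ord}(\chi)>q^{\gamma_g^*+\epsilon}$. Then $L(\half,f_i\otimes\chi)\neq0$ for at least one $i$.
\end{theorem}

\begin{corollary}\label{single}
Let $f$ be a newform with Hecke field $K$, and let $g=[K:K\cap\Q^{\mathrm{ab}}]$. Then \eqref{goal} holds with $\gamma=\gamma_g$ for conductors coprime to the level, and with $\gamma=\gamma_g^*$ for prime conductors.
\end{corollary}

\begin{corollary}\label{rank}
Let $E$ be an elliptic curve over $\Q$. For primes $q$, the analytic rank and the Mordell--Weil rank of $E$ over $\Q(\zeta_q)$ are both $O_E(q^{0.6972})$.
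\end{corollary}

\noindent The case $g=1$ improves both $\frac7{10}$ and $\frac34$, although \cite{pt} also allows a nebentypus and primes common to $q$ and the level, which we do not. For one elliptic curve the numerical gain is small, and the result is far from the conjectured truth. Its interest is that it passes the limit of the existing Kloosterman sum estimates without improving them. As $g$ grows our exponents tend to $\frac23$, which is what the earlier method would give if one had square-root cancellation in sums of Kloosterman sums over the kernel of $\chi$. We do not know how to reach $\frac23$ for a single elliptic curve.

From now on $\epsilon$ stands for a positive number that may be taken as small as we like and may change from line to line. Implied constants may depend on $\epsilon$, on the forms, and on the fixed parameters $\kappa$ and $\delta$ below. We write $\tau(n)$ for the divisor function and $\tau_\nu(n)$ for its $\nu$-fold analogue.

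%==================================
\section{The work of Chinta and its refinements}
%==================================

Here we set up the Galois average of \cite{chinta} for a general modulus, much as in \cite{pt}, and explain where the exponents $\frac7{10}$ and $\frac34$ come from.

Let $f$ be a newform of weight $2J$ and level $N$, with $(q,N)=1$. Write $L(s,f)=\sum\lambda_f(n)n^{-s}$ and $L(s,f)^{-1}=\sum\mu_f(n)n^{-s}$. These coefficients are real and multiplicative, we have $\mu_f(p)=-\lambda_f(p)$, and $|\lambda_f(n)|,|\mu_f(n)|\le\tau(n)$ by Deligne's bound. Put
\begin{align*}
A_f(\chi;X)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{\sqrt n}V_f\Big(\frac nX\Big),\qquad V_f(x)=e^{-2\pi x}\sum_{0\le j<J}\frac{(2\pi x)^j}{j!}.
\end{align*}
The function $V_f$ is positive and decreasing, with $V_f(x)=1+O(x)$ and $V_f(x)\ll e^{-x}$. For $\chi$ primitive modulo $q$ and $XY=Nq^2$, the approximate functional equation (see for instance \cite[Equation (8)]{pt}) reads
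\begin{align}\label{afe}
L(\thalf,f\otimes\chi)=A_f(\chi;X)+\omega_f\chi(N)W(\chi)A_f(\ov\chi;Y).
\end{align}
Here $\omega_f=\pm1$, and $W(\chi)$ is the square of the Gauss sum of $\chi$ divided by $q$. Note that $|W(\chi)|=1$ and that $W$ does not depend on $f$.

Let $\chi_0$ be a primitive character of $\Gamma=(\mathbb{Z}/q\mathbb{Z})^\times$ of order $d$. Let $G$ be its kernel and $k=|G|=\varphi(q)/d$. Fix a cyclotomic field $F=\Q(\zeta_c)$ containing the maximal abelian subfield of the Hecke field of each $f_i$. Let $\mathcal{O}$ be the set of conjugates of $\chi_0$ over $F$, and let $\av$ be the average over $\chi\in\mathcal{O}$. All these characters are primitive with kernel $G$, and $|\mathcal{O}|\ge\varphi(d)/\varphi(c)$. Shimura \cite[Theorem 1]{shimura} showed that for every automorphism $\sigma$ of $\mathbb{C}$,
\begin{align}\label{shimura}
L(\thalf,f\otimes\chi)=0\iff L(\thalf,f^\sigma\otimes\chi^\sigma)=0.
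\end{align}
Every element of $\mathrm{Gal}(F(\chi_0)/F)$ extends to an automorphism fixing $f_i$. So if $L(\half,f_i\otimes\chi)$ vanishes at $\chi_0$, it vanishes on all of $\mathcal{O}$.

For $x\in\Gamma$, let $w(x)=[F(\chi_0(x)):F]^{-1}$. Then $w=1$ on $G$, and
\begin{align}\label{w}
|\av\,\chi(x)|\le w(x),\qquad w(x)w(y)\le w(xy),\qquad \sum_{x\in\Gamma}w(x)\ll kq^\epsilon.
\end{align}
For the first inequality, factor a root of unity $\zeta$ into its components of prime power order to see that its trace from $F(\zeta)$ to $F$ is zero or a root of unity. The second holds because the degree of a compositum is at most the product of the degrees. For the third, observe that for each $t\mid d$ there are $k\varphi(t)$ elements $x$ with $\chi_0(x)$ of order $t$, and they have $w(x)\le\varphi(c)/\varphi(t)$.

Suppose that $k\le q^\kappa$ with $\kappa<\frac13$. The papers \cite{sss,pt} evaluate the mollified average of the first term of \eqref{afe} for $X$ up to about $q^{2-2\kappa}$, which leaves a dual sum of length about $q^{2\kappa}$. The average of the dual sum involves
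\begin{align*}
\widehat W(x)=\av\big[W(\chi)\chi(x)\big],
\end{align*}
which is a function on $\Gamma/G$. A fourth moment bound
\begin{align}\label{fourth}
\sum_{x\in\Gamma/G}|\widehat W(x)|^4\ll q^{-\rho+\epsilon}
\end{align}
disposes of dual sums of length up to about $q^\rho$. One may take $\rho=1-2\kappa$ in general, and $\rho=\frac32-3\kappa$ if $q$ is prime and $\kappa\ge\frac14$. The requirement $\rho>2\kappa$ then gives $\kappa<\frac14$ and $\kappa<\frac3{10}$ respectively.

We will replace the requirement $\rho>2\kappa$ by
\begin{align}\label{criterion}
1-\kappa-\rho>e^{2/g}(2\kappa-\rho).
\end{align}
The following heuristic, which is not used in the proof, explains this condition. Suppose that $L(\half,f\otimes\chi)$ vanishes on $\mathcal{O}$, and let $a$ be squarefree. Removing the Euler factors at $a$ from the dual sum and averaging \eqref{afe} against $\chi(a)$ suggests that
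\begin{align*}
\Big|\sum_{(b,a)=1}\frac{\lambda_f(b)}{\sqrt b}\widehat W(Na\ov b)\Big|\approx\frac{|\lambda_f(a)|}{\sqrt a}.
\end{align*}
Only the window $q^\rho/a<b<aq^{2\kappa}$ matters here, so $\widehat W$ must place some $\ell^2$-mass on the corresponding points $Na\ov b$. These points lie in essentially distinct cosets of $G$ as long as $ab<q^{1-\kappa}$. Adding up over $a$, the share of the total mass that is required comes to $\half\log\frac{1-\kappa-\rho}{2\kappa-\rho}$. Each vanishing form needs its own share, and under \eqref{criterion} there is no room for $g$ of them.

%==================================
\section{Proof of Theorem \ref{main}}
%==================================

Let $\chi_0$ be the character in the theorem. By the hypothesis on its order, we may fix $\kappa$ with $k\le q^\kappa$, and define $\rho$, so that either
\begin{align*}
\tfrac14<\kappa<1-\gamma_g\quad\text{and}\quad\rho=1-2\kappa,
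\end{align*}
or $q$ is prime and
\begin{align*}
\tfrac3{10}<\kappa<1-\gamma_g^*\quad\text{and}\quad\rho=\tfrac32-3\kappa.
\end{align*}
In both cases $\frac14<\kappa<\frac13$ and $1-2\kappa\le\rho<2\kappa$, and the upper bound on $\kappa$ is equivalent to \eqref{criterion}. Put
\begin{align*}
\theta=\thalf(1-3\kappa-11\delta),\qquad\Delta=2\kappa-\rho+11\delta,
\end{align*}
where $\delta>0$ is fixed so small that $\theta>0$ and
\begin{align}\label{I}
I:=\int_0^\theta\frac{dx}{\Delta+2x}=\half\log\frac{1-\kappa-\rho}{2\kappa-\rho+11\delta}>\frac1g.
\end{align}
In particular $\theta<\frac18$ and $\delta<\frac1{44}$. We also put
\begin{align*}
M=q^\theta,\quad D=q^\delta,\quad Z=q^{2-2\kappa-\delta},\quad z=\exp\big((\log\log q)^2\big),\quad\eta=\delta/24.
\end{align*}

An integer is \emph{smooth} if all its prime factors are at most $z$, and \emph{rough} if they all exceed $z$. The largest smooth divisor of $n$ is written $\sm(n)$, and $\mathcal{R}$ is the set of squarefree rough integers coprime to $q$. Integers at which characters are evaluated, and numerators and denominators of fractions, are always positive and coprime to $q$. Such a fraction $r$ defines an element of $\Gamma$. If $r=a/b$ in lowest terms, its height is $h(r)=ab$.

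We begin with \eqref{fourth}. It is contained in \cite[Lemma 2.5]{sss} and \cite[Section 4]{pt}, but the proof is short. Let $S(m,n;q)$ be the Kloosterman sum.

\begin{lemma}\label{lem:fourth}
The bound \eqref{fourth} holds.
\end{lemma}

\begin{proof}
Opening the Gauss sums gives $W(\chi)=q^{-1}\sum_{y\in\Gamma}\chi(y)S(1,y;q)$, so that
\begin{align}\label{opened}
\widehat W(\ov x)=\frac1q\sum_{u\in\Gamma}S(1,ux;q)\,\av\,\chi(u).
\end{align}
By Weil's bound \cite[Corollary 11.12]{ik} and \eqref{w}, this is $O(kq^{-1/2+\epsilon})$. By Parseval's identity, $\sum_{x\in\Gamma/G}|\widehat W(x)|^2=d/|\mathcal{O}|\ll q^\epsilon$. Together these give \eqref{fourth} with $\rho=1-2\kappa$.

Now let $q$ be prime. Fouvry, Ganguly, Kowalski and Michel \cite[Proposition 3.2]{fgkm} proved that
\begin{align*}
\sum_{x\in\Gamma}\prod_{i=1}^4S(1,u_ix;q)\ll q^{5/2}
\end{align*}
whenever one of $u_1,\dots,u_4\in\Gamma$ differs from the other three. Otherwise the $u_i$ are equal in pairs and the sum is $O(q^3)$. Hence \eqref{opened} and \eqref{w} give
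\begin{align*}
\sum_{x\in\Gamma}|\widehat W(x)|^4\ll q^\epsilon\big(k^2q^{-1}+k^4q^{-3/2}\big).
\end{align*}
Dividing by $k$ and using $\kappa>\frac14$, we obtain \eqref{fourth} with $\rho=\frac32-3\kappa$.
\end{proof}

Next we count the fractions of small height on which $w$ is large. The method of taking product sets is that of Bourgain, Konyagin and Shparlinski \cite{bks} and Cilleruelo and Garaev \cite{cg}. It was brought to this problem in \cite{sss}, and we borrow the random colouring from \cite[Lemma 9]{pt}. We cannot afford the loss of $q^\epsilon$ allowed in \cite{sss,pt}, so we let the number of factors grow with $q$.

\begin{lemma}\label{lem:count}
There is a constant $\sigma>0$ such that
\begin{align*}
\sum_{h(r)\le Z}\frac{w(r)}{h(r)^{1/2-2\eta}}\ll H_0,\qquad\text{where }H_0=\exp\big((\log q)^{1-\sigma}\big).
\end{align*}
The same sum restricted to rough $h(r)$ is $O(1)$.
\end{lemma}

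\begin{proof}
Take $\sigma=\delta/64$. The fractions of height at most $H_0$ trivially contribute $O(H_0)$, and the only fraction of rough height at most $z$ is $1$. By dyadic summation, it suffices to prove that
\begin{align}\label{count}
\sum_{h(r)\le H}w(r)\ll H^{1/2-\delta/10}
\end{align}
for $H_0\le H\le Z$, and also for $z\le H\le Z$ when the sum is restricted to rough heights.

Colour the primes up to $H$ red or blue, independently and with equal probability. Keep those $r$ whose numerator has only red prime factors and whose denominator has only blue ones. Each $r$ is kept with probability at least $1/\tau(h(r))\gg H^{-\epsilon}$. So for some colouring, the sum in \eqref{count} is $O(H^\epsilon\Sigma)$, where $\Sigma$ is the sum of $w(r)$ over the fractions kept.

Let $\nu\ge1$ be the largest integer with $B:=H^\nu\le Z$, so that $Z^{1/2}<B\le Z$. No cancellation occurs in a product of $\nu$ kept fractions. Hence such a product $r$ has $h(r)\le B$, and it arises in at most $\tau_\nu(h(r))$ ways. We claim that this is at most $q^{\delta/8}$ for large $q$. In the rough case, $h(r)$ has at most $2\log q/\log z$ prime factors counted with multiplicity, and $\nu\le2\log q$, so $\tau_\nu(h(r))\le\nu^{2\log q/\log z}=q^{o(1)}$. In the other case $\nu\le2(\log q)^\sigma$. The quantity $\tau_\nu(p^j)p^{-2\sigma j}$ is at most $1$ if $p^{2\sigma}\ge\nu$, and it is always at most $(1-2^{-2\sigma})^{-\nu}$. Thus for $n\le q^2$,
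\begin{align*}
\tau_\nu(n)\le n^{2\sigma}\exp\big(O(\nu^{1+1/(2\sigma)})\big)\le q^{\delta/16+o(1)},
\end{align*}
and the claim follows.

A residue class modulo $q$ contains at most $1+2X_1X_2/q$ reduced fractions $a/b$ with $a\le X_1$ and $b\le X_2$. Indeed, order the points $(a,b)$ by slope. Consecutive points form with the origin non-overlapping triangles of area at least $q/2$, all inside a rectangle of area $X_1X_2$. Covering the region $ab\le B$ by dyadic rectangles, we see that each class contains $O((1+B/q)\log q)$ fractions of height at most $B$. Therefore \eqref{w} gives
\begin{align*}
\Sigma^\nu\ll q^{\delta/8+\epsilon}k\Big(1+\frac Bq\Big)\ll B^{1/2}q^{-3\delta/8+\epsilon},
\end{align*}
with constants independent of $\nu$. In the last step we used $k\le Z^{1/4}q^{-\delta/2}$ and $kZ^{1/2}\le q^{1-\delta/2}$. For large $q$ it follows that $\Sigma^\nu\le B^{1/2-\delta/8}$. Hence $\Sigma\le H^{1/2-\delta/8}$, which proves \eqref{count}.
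\end{proof}

On writing $mn=t^2h(m/n)$ with $t=(m,n)$, we deduce that
\begin{align}\label{crude}
\sum_{\substack{mn\le q^2\\ h(m/n)\le Z}}\frac{w(m/n)\,h(m/n)^\eta}{\sqrt{mn}}\ll q^\epsilon.
\end{align}

The short part of the dual sum is handled as in \cite{sss,pt}. The device of merging two variables into one residue class and applying H\"older's inequality against a fourth moment of Kloosterman sums comes from Khan and Ngo \cite[Lemma 3.2]{kn}.

\begin{lemma}\label{lem:short}
Uniformly for $x\in\Gamma$, we have
\begin{align*}
\sum_{mn\le q^{\rho-\delta}}\frac{|\widehat W(xm\ov n)|}{\sqrt{mn}}\ll q^{-\delta/5}.
\end{align*}
\end{lemma}

\begin{proof}
Let $1\le H\le q^{\rho-\delta}$, so that $H^2\le Z$. For $y\in\Gamma/G$, let $\nu(y)$ count the pairs $(m,n)$ with $mn\le H$ and $m\ov n\in y$. Then $\sum\nu(y)\ll Hq^\epsilon$. The sum $\sum\nu(y)^2$ counts quadruples for which $r=m_1n_2/(m_2n_1)$ lies in $G$. Given $r$, there are at most $Hh(r)^{-1/2}$ choices for the greatest common divisor of $m_1n_2$ and $m_2n_1$, and then $O(q^\epsilon)$ choices for the quadruple. So $\sum\nu(y)^2\ll Hq^\epsilon$ by Lemma \ref{lem:count}. By H\"older's inequality and Lemma \ref{lem:fourth},
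\begin{align*}
\sum_y\nu(y)|\widehat W(xy)|\le\Big(\sum_y\nu(y)\Big)^{\half}\Big(\sum_y\nu(y)^2\Big)^{\frac14}\Big(\sum_y|\widehat W(y)|^4\Big)^{\frac14}\ll H^{\frac34}q^{-\frac\rho4+\epsilon}.
\end{align*}
Thus the terms with $H/2<mn\le H$ contribute $O(q^{-\delta/4+\epsilon})$, and we sum over dyadic $H$.
\end{proof}

Since our argument compares constants, we need asymptotic mean values over $\mathcal{O}$. The obstacle is that $G$ may contain many fractions of small height. The next lemma shows that these do no harm once the small primes have been sifted out.

\begin{lemma}\label{lem:diag}
Let $C$ be fixed, and let $\alpha(m,n)\ll\tau(mn)^C$ be supported on $mn\le q^2$ and $h(m/n)\le Z$. Suppose that $\alpha(m,n)=0$ whenever both $h(m/n)\le D$ and $1<\sm(mn)\le D$. Then
\begin{align*}
\av\sum_{m,n}\frac{\alpha(m,n)\chi(m)\ov\chi(n)}{\sqrt{mn}}=\sum_{m\in\mathcal{R}}\frac{\alpha(m,m)}{m}+O\Big(\frac1{\log q}\Big).
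\end{align*}
\end{lemma}

\begin{proof}
Write $r=m/n$ and $t=(m,n)$. By \eqref{w}, the term $(m,n)$ contributes
\begin{align}\label{term}
\ll\frac{\tau(t)^{2C}}{t}\cdot\frac{w(r)}{h(r)^{1/2-\eta}}.
\end{align}
By Lemma \ref{lem:count}, the terms with $h(r)>D$ contribute $O(q^\epsilon D^{-\eta})$ in total.

Consider next the terms with $\sm(mn)>D$, and let $\beta=1/\log z$. For these terms we may multiply \eqref{term} by $(\sm(t)^2h(r)/D)^\beta\ge1$. Since $p^{2\beta}\le e^2$ for $p\le z$, we have
\begin{align*}
\sum_{t\le q}\frac{\tau(t)^{2C}\sm(t)^{2\beta}}{t}\le\prod_{p\le q}\Big(1+O\Big(\frac1p\Big)\Big)\ll(\log q)^{O(1)}.
\end{align*}
As $\beta<\eta$, Lemma \ref{lem:count} bounds the total by $(\log q)^{O(1)}H_0D^{-\beta}$. This is acceptable because $D^\beta=\exp(\delta\log q/(\log\log q)^2)$.

In all remaining terms $mn$ is rough. If $m\ne n$, then $h(r)>z$, and the second part of Lemma \ref{lem:count} bounds the total by $(\log q)^{O(1)}z^{-\eta}$. If $m=n$ is not squarefree, then $p^2\mid m$ for some $p>z$, and the total is at most $(\log q)^{O(1)}z^{-1}$. Both are acceptable, and what is left is the main term.
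\end{proof}

The diagonal sums will be evaluated with the following estimate. Recall from Rankin--Selberg theory \cite[Section 5.11]{ik} that for newforms $f$ and $f'$, the function $L(s,f\times f')$ has polynomial growth in vertical strips and is entire, except for a simple pole at $s=1$ when $f=f'$.

\begin{lemma}\label{lem:mertens}
There is a number $\cc_f=\cc_f(q)\gg(\log z)^{-4}$ such that for all $x\ge1$,
\begin{align*}
\sum_{\substack{n\le x\\ n\in\mathcal{R}}}\frac{\lambda_f(n)^2}{n}=\cc_f\log x+O\big((\log z)^5\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\psi(n)=\lambda_f(n)^2$ if $n$ is squarefree and coprime to $6$, and $\psi(n)=0$ otherwise. Its Dirichlet series is $L(s,f\times f)$ times an Euler product which converges absolutely for $\operatorname{Re}s>\half$ and does not vanish at $s=1$. Hence $\sum_{n\le x}\psi(n)/n=c_f\log x+O(1)$ for a constant $c_f>0$.

The restriction of $\lambda_f^2$ to $\mathcal{R}$ is $\psi*\xi$, where $\xi$ is completely multiplicative, $\xi(p)=-\lambda_f(p)^2$ for primes $p\ge5$ that are at most $z$ or divide $q$, and $\xi(p)=0$ for other primes. The sum in the lemma is therefore
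\begin{align*}
c_f\log x\sum_{n\ge1}\frac{\xi(n)}{n}+O\Big(\sum_{n\ge1}\frac{|\xi(n)|(1+\log n)}{n}\Big).
\end{align*}
We have $|\xi(p)|\le4$, and the primes $p>z$ dividing $q$ satisfy $\sum(\log p)/p\le(\log q)/z$. By Mertens' estimates, the first series is $\gg(\log z)^{-4}$ and the second is $\ll(\log z)^5$.
\end{proof}

We now construct the mollifier for a newform $f$ of level $N$. The small primes are treated with
\begin{align*}
P_f(\chi)=\sum_{\substack{s\le D\\ s\text{ smooth}}}\frac{\lambda_f(s)\chi(s)}{\sqrt s},\qquad Q_f(\chi)=\sum_{\substack{s\le D\\ s\text{ smooth}}}\frac{\mu_f(s)\chi(s)}{\sqrt s},\qquad U_f=Q_f\ov{P_f}.
\end{align*}
The letter $a$ will always run over the elements of $\mathcal{R}$ up to $M$. Put
\begin{align*}
\ell(a)=\Delta\log q+2\log a,\qquad y_a=\frac{\mu_f(a)}{\ell(a)},\qquad Y_a=aq^{2\kappa+7\delta}.
\end{align*}
Let $\mathcal{V}_a$ be the set of products $v=v_1v_2$ with $v_1\mid a$ and $v_2\le D$ smooth. The mollifier is
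\begin{align*}
\mathcal{M}_f(\chi)=U_f(\chi)\sum_a\sum_{v\in\mathcal{V}_a}\frac{y_a\mu_f(v)\chi(a)\ov\chi(v)}{\sqrt{av}}.
\end{align*}
For each pair $(a,v)$ we use \eqref{afe} with its own dual length $Y=Y_a/v$. This gives
\begin{align}\label{split}
L(\thalf,f\otimes\chi)\mathcal{M}_f(\chi)=U_f(\chi)S_f(\chi)+\omega_f\chi(N)W(\chi)U_f(\chi)R_f(\chi),
\end{align}
where
\begin{align*}
S_f(\chi)&=\sum_a\sum_{v\in\mathcal{V}_a}\frac{y_a\mu_f(v)\chi(a)\ov\chi(v)}{\sqrt{av}}A_f\Big(\chi;\frac{Nq^2v}{Y_a}\Big),\\
R_f(\chi)&=\sum_a\sum_{b\ge1}\frac{y_a\lambda_{f,a}(b)\chi(a)\ov\chi(b)}{\sqrt{ab}}V_f\Big(\frac b{Y_a}\Big),\qquad\lambda_{f,a}(b)=\sum_{\substack{vn=b\\ v\in\mathcal{V}_a}}\mu_f(v)\lambda_f(n).
\end{align*}
The sum $\lambda_{f,a}(b)$ is the product of a convolution over the smooth part of $b$ and one over the rough part. Since $\mu_f$ is the Dirichlet inverse of $\lambda_f$, we have
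\begin{align}
\label{sift1}\lambda_{f,a}(b)&=0&&\text{if }1<\sm(b)\le D,\\
\label{sift2}\lambda_{f,a}(b)&=\lambda_f(b)\mathbf{1}_{(a,b)=1}&&\text{if }b\in\mathcal{R}.
\end{align}
Also, Lemma \ref{lem:mertens} and partial summation give
\begin{align}\label{asum}
\sum_a\frac{\lambda_f(a)^2}{a\,\ell(a)}=\cc_fI+O\Big(\frac{(\log z)^5}{\log q}\Big)=\cc_f\big(I+o(1)\big).
\end{align}
Since $\cc_f\gg(\log\log q)^{-8}$, the error term of Lemma \ref{lem:diag} is both $o(\cc_f)$ and $o(\cc_f^2)$.

\begin{lemma}\label{lem:first}
We have $\av[U_fS_f]=\cc_f(I+o(1))$.
\end{lemma}

\begin{proof}
With $X=Nq^2v/Y_a$, and with $s_1,s_2\le D$ smooth, we have
\begin{align*}
U_fS_f=\sum_{a,v,s_1,s_2,n}\frac{y_a\mu_f(v)\mu_f(s_1)\lambda_f(s_2)\lambda_f(n)}{\sqrt{m_1m_2}}V_f\Big(\frac nX\Big)\chi(m_1)\ov\chi(m_2),
\end{align*}
where $m_1=as_1n$ and $m_2=vs_2$. Note that $X\ge q^{2-2\kappa-\theta-7\delta}\ge q^{5/4}$. We delete the terms with $n>DX$, and we replace $V_f(n/X)$ by $1$ for $n\le q^{1/2}$. Estimated trivially, the two changes cost
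\begin{align*}
\ll M^{1/2}D^{3/2}q^{3/4-5/4+\epsilon}\ll q^{-1/4}.
\end{align*}
Let $\alpha(m_1,m_2)$ be the coefficient of $\chi(m_1)\ov\chi(m_2)/\sqrt{m_1m_2}$ in the modified sum. It is bounded by a power of $\tau(m_1m_2)$. Since $v_1$ divides both $m_1$ and $m_2$, on its support we have
\begin{align*}
h\Big(\frac{m_1}{m_2}\Big)\le\frac{m_1m_2}{v_1^2}\le\frac{aD^4X}{v_1}\le Nq^{2-2\kappa-2\delta}\le Z,\qquad m_1m_2\le M^2Z\le q^2.
\end{align*}

Suppose that $h(m_1/m_2)\le D$. Then every term above with these values of $m_1,m_2$ has $n\le m_1\le Dm_2\le MD^3<q^{1/2}$. Consequently
\begin{align*}
\alpha(m_1,m_2)=\sum_{a\mid m_1}y_a\Big(\sum_{s_1n=m_1/a}\mu_f(s_1)\lambda_f(n)\Big)\Big(\sum_{\substack{vs_2=m_2\\ v\in\mathcal{V}_a}}\mu_f(v)\lambda_f(s_2)\Big).
\end{align*}
As in \eqref{sift1}, the first bracket vanishes if $1<\sm(m_1)\le D$, and the second vanishes if $1<\sm(m_2)\le D$. So Lemma \ref{lem:diag} applies. If $m_1=m_2=m\in\mathcal{R}$, the second bracket is $\mu_f(m)\mathbf{1}_{m\mid a}$, which forces $a=m$. Thus $\alpha(m,m)$ equals $\lambda_f(m)^2/\ell(m)$ for $m\le M$ and is zero otherwise. We conclude by \eqref{asum}.
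\end{proof}

Let $R_f^\sharp$ be the part of $R_f$ in which $b$ lies in the window
\begin{align}\label{window}
q^{\rho-3\delta}/a<b\le DY_a.
\end{align}
This window has logarithmic length exactly $\ell(a)$, and within it
\begin{align}\label{size}
D^2ab\le q^{2\theta+2\kappa+10\delta}=q^{1-\kappa-\delta}.
\end{align}
Define
\begin{align*}
T_f(\chi)=\cc_f^{-1}\omega_f\chi(N)U_f(\chi)R_f^\sharp(\chi).
\end{align*}
The last two lemmas compute the norms and the inner products of these functions.

\begin{lemma}\label{lem:norm}
We have $\av|T_f|^2\le I+o(1)$.
\end{lemma}

\begin{proof}
We have $|U_f|=|P_fQ_f|$. The product $P_fQ_f$ is a Dirichlet polynomial over smooth $s\le D^2$, whose coefficient is $1$ at $s=1$ and $0$ for $1<s\le D$. Expanding $|P_fQ_fR_f^\sharp|^2$ gives a sum of the shape in Lemma \ref{lem:diag}, with $m=sab'$ and $n=s'a'b$. We have $mn\le Z$ by \eqref{size}. If $1<\sm(mn)\le D$, then one of $s,s',\sm(b),\sm(b')$ lies in $(1,D]$, and the term vanishes by the above or by \eqref{sift1}. So Lemma \ref{lem:diag} applies.

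Suppose that $m=n\in\mathcal{R}$. Then $s=s'=1$ and $b,b'\in\mathcal{R}$. By \eqref{sift2}, only terms with $(a,b)=(a',b')=1$ survive, and then $ab'=a'b$ forces $a=a'$ and $b=b'$. Using $0<V_f\le1$, we get
\begin{align*}
\cc_f^2\,\av|T_f|^2\le\sum_a\frac{\lambda_f(a)^2}{a\,\ell(a)^2}\sum_{b}\frac{\lambda_f(b)^2}{b}+O\Big(\frac1{\log q}\Big),
\end{align*}
where $b$ runs over the elements of $\mathcal{R}$ in the window \eqref{window}. By Lemma \ref{lem:mertens}, the inner sum is $(1+o(1))\cc_f\ell(a)$ uniformly in $a$. Now apply \eqref{asum}.
\end{proof}

\begin{lemma}\label{lem:orth}
If $f$ and $f'$ are two different forms among $f_1,\dots,f_g$, then $\av[T_f\ov{T_{f'}}]=o(1)$.
\end{lemma}

\begin{proof}
There is a constant $\eta'>0$ such that for $u,u'\le q$ and $x\ge1$,
\begin{align}\label{rs}
\sum_{\substack{t\le x\\ (t,q)=1}}\lambda_f(ut)\lambda_{f'}(u't)\ll q^\epsilon x^{1-\eta'}.
\end{align}
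Indeed, the associated Dirichlet series is the entire function $L(s,f\times f')$ times an Euler product which is holomorphic and $O(q^\epsilon)$ for $\operatorname{Re}s\ge\frac34$. So \eqref{rs} follows from Perron's formula.

In $T_f$, open $U_f$ as a sum over $s_1,s_2$, and open $\lambda_{f,a}(b)$ as a sum over $vn=b$. Do the same in $T_{f'}$ with primed variables. Then $\cc_f\cc_{f'}T_f\ov{T_{f'}}$ is a sum of terms $\chi(m_1)\ov\chi(m_2)/\sqrt{m_1m_2}$ with coefficients $O(q^\epsilon)$, where
\begin{align*}
m_1=Ns_1as_2'v'n',\qquad m_2=N's_1'a's_2vn.
\end{align*}
Each pair $(m_1,m_2)$ occurs $O(q^\epsilon)$ times, and $m_1m_2\le Z$ by \eqref{size}. By \eqref{w} and \eqref{crude}, the terms with $h(m_1/m_2)>D$ contribute $O(q^\epsilon D^{-\eta})$ to the average.

In the other terms, write $n=ut$ and $n'=u't$ with $(u,u')=1$. The fraction $m_1/m_2$ does not depend on $t$. If its reduced denominator is $r_2\le D$, then $u$ divides $r_2Ns_1as_2'v'$, and so $u\le NM^2D^4$. Since $vut$ lies in the window \eqref{window} and $v\le MD$, it follows that
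\begin{align*}
t>N^{-1}q^{\rho-4\theta-8\delta}>D.
\end{align*}
Here we used $\rho-4\theta\ge4\kappa-1+22\delta>22\delta$. When all the other variables are fixed, the sum over $t$ is
\begin{align*}
\sum_{(t,q)=1}\frac{\lambda_f(ut)\lambda_{f'}(u't)}{t}V_f\Big(\frac{vut}{Y_a}\Big)V_{f'}\Big(\frac{v'u't}{Y_{a'}}\Big),
\end{align*}
taken over an interval contained in $(D,\infty)$. It is $O(q^\epsilon D^{-\eta'})$ by \eqref{rs} and partial summation. The sum over the other variables is $O(q^\epsilon)$, by \eqref{crude} applied to the pairs $(m_1/t,m_2/t)$. Thus $\cc_f\cc_{f'}\av[T_f\ov{T_{f'}}]$ is bounded by a negative power of $q$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L(\half,f\otimes\chi_0)=0$ for every $f\in\{f_1,\dots,f_g\}$. By \eqref{shimura}, the left side of \eqref{split} vanishes on $\mathcal{O}$. We average the right side. The terms of $R_f$ with $b>DY_a$ contribute $O(q^{-1})$, by the decay of $V_f$. After opening $U_f$, the terms with $ab\le q^{\rho-3\delta}$ contribute
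\begin{align*}
\ll q^\epsilon\sum_{mn\le q^{\rho-\delta}}\frac{|\widehat W(Nm\ov n)|}{\sqrt{mn}}\ll q^{-\delta/6},
\end{align*}
by Lemma \ref{lem:short}. Hence Lemma \ref{lem:first} gives
\begin{align*}
\av[WT_f]=-I+o(1).
\end{align*}
Let $T=T_{f_1}+\dots+T_{f_g}$. Since $|W|=1$, the Cauchy--Schwarz inequality and Lemmas \ref{lem:norm} and \ref{lem:orth} yield
\begin{align*}
(gI)^2+o(1)=\big|\av[WT]\big|^2\le\av|T|^2\le gI+o(1).
\end{align*}
For large $q$ this contradicts \eqref{I}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
The automorphisms of $\mathbb{C}$ that fix $\Q^{\mathrm{ab}}$ fix $\chi$, and they carry $f$ to exactly $g$ distinct newforms of the same level. By \eqref{shimura}, the central values of their twists by $\chi$ vanish together or not at all. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
The deduction follows \cite{chinta} for the analytic rank and \cite{sss} for the Mordell--Weil rank. Let $f$ be the newform attached to $E$. By Theorem \ref{main} with $g=1$, for large $q$ only characters of order $d\le q^{\gamma_1^*+\epsilon}$ can have $L(\half,f\otimes\chi)=0$. There are at most $\tau(q-1)q^{\gamma_1^*+\epsilon}$ of these, and each order of vanishing is $O(\log q)$ by \cite[Proposition 5.7]{ik}. Since $\gamma_1^*<0.6972$, this bounds the analytic rank.

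Let $K_d$ be the subfield of $\Q(\zeta_q)$ of degree $d$. By Kato's theorem, the rank of $E(\Q(\zeta_q))$ is at most the sum of the ranks of $E(K_d)$ over the divisors $d\le q^{\gamma_1^*+\epsilon}$ of $q-1$. The field $K_d'=K_d(E[2])$ has degree at most $6d$ and discriminant of size $q^{O(d)}$. By Minkowski's bound, its class number $h_d$ is also $q^{O(d)}$. It has $O(d)$ places that are archimedean, lie above $2$, or lie above a bad prime of $E$. A complete $2$-descent \cite[Proposition X.1.4]{silverman} therefore shows that $E(K_d')$ has rank $O(d+\log h_d)=O(d\log q)$. Summing over $d$ completes the proof.
\end{proof}

\end{document}
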